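# Multimonopoles with generalized magnetic permeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $SU(2)$ Yang-Mills-Higgs model with a field dependent permeability $P(|\phi|)$, without assuming spherical symmetry. We prove that the Bogomol'nyi bound is attained for every magnetic charge $N$. This holds for every smooth positive permeability, and for $P=|\phi|^\alpha$ with any $\alpha<1$, which includes the hollow monopole models with $\alpha<0$. The Higgs field can be made to vanish at any $N$ sufficiently separated points, and the space of solutions has dimension at least $4N$. There is also an axially symmetric solution of each charge. Finally, we show that the restriction $\alpha\le 9/8$, known for radial solutions, holds at every isolated zero of nonzero degree.

## I. Introduction

Topological structures that saturate a Bogomol'nyi bound have additive masses, so several of them may stay at rest together. For the 't Hooft-Polyakov monopole [1] in the Bogomol'nyi-Prasad-Sommerfield (BPS) limit [2], this is well understood. Taubes constructed solutions with $N$ widely separated monopoles [3], and axially symmetric solutions followed [4]. The solutions of charge $N$ depend on $4N$ parameters [5] and are classified by rational maps [6].

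The first order equations survive when the Higgs field controls the permeability of the medium [7]. Bazeia, Marques and Olmo [8] took $P=|\phi|^\alpha$ and found the restriction $\alpha\le9/8$. They obtained an analytical small monopole at $\alpha=1$, and numerical hollow monopoles at $\alpha=-2$ and $\alpha=9/8$. Beneš and Blaschke [9] found exact profiles and an internal modulus in a wider family of models. Silva and Mohammadi [10] classified the radial solutions for power law permeabilities.

All these solutions are spherically symmetric and have unit charge. Two related settings do not settle the case of higher charge. In the first solvable class of Ref. [9] a field redefinition restores the standard equations, but the present model belongs to that class only for constant $P$. In Ref. [11] the couplings are independent fields, which adjust to almost any configuration. To our knowledge, no nonsingular BPS multimonopole has been obtained for any nonconstant $P(|\phi|)$.

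The difficulty is that the usual constructions rely on integrability, or on a vanishing theorem for the linearized equations, and neither is available here. We use instead a degree argument, in which the permeability is deformed to the standard one. In Sec. II we present the model, state the result and develop the estimates that control the deformation. In Sec. III we construct the solutions, and in Sec. IV we conclude.

## II. Procedure

We consider static magnetic fields in the dimensionless variables of Ref. [8]. We write $D_i\phi=\partial_i\phi+A_i\times\phi$, $B_i=-\frac12\varepsilon_{ijk}F_{jk}$ and $\phi=Hn$, with $H=|\phi|$. The energy density is
$$
\rho=\frac P2|B|^2+\frac{|D\phi|^2}{2P}=\frac{|D\phi-PB|^2}{2P}+\partial_i(\phi\cdot B_i). \tag{1}
$$
If $H\to1$ and $n$ has degree $N\ge1$ at infinity, then $E\ge4\pi N$, with equality when
$$
D_i\phi=P(H)B_i. \tag{2}
$$
We treat the permeabilities
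$$
P(H)=H^\alpha G(H^2),\qquad \alpha<1, \tag{3}
$$
with $G$ smooth and positive on $[0,1]$. A choice of the unit of length gives $G(1)=1$.

For $\alpha\neq0$, even the radial solutions are not smooth at the zero of $\phi$. We therefore call *BPS monopole* a continuous pair $(A,\phi)$, with $A\in W^{1,2}_{\rm loc}$ and the above behavior at infinity, such that:

- on $\{\phi\ne0\}$ it is smooth in suitable local gauges, solves (2) and has energy $4\pi N$;
- $B=0$ almost everywhere on $\{\phi=0\}$.

In particular, Dirac singularities are excluded.

**Theorem.** *Let $P$ be given by (3) and let $N\ge1$. There are constants $d>2L>0$ such that the following hold.*

*(i) For any points $x_1,\dots,x_N$ at mutual distances at least $d$, there is a BPS monopole of charge $N$ with $\phi(x_j)=0$ for all $j$. It has $H\ge3/4$ outside the balls $|x-x_j|<L$, and $n$ has degree one on the boundary of each.*

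*(ii) The BPS monopoles of charge $N$, counted with their overall phase, form a space of covering dimension at least $4N$.*

*(iii) There is an axially symmetric BPS monopole of charge $N$.*

*For $\alpha=0$ the solutions constructed are smooth everywhere.*

The topology in (ii) is specified in Sec. III C.

### A. Uniform estimates

Extend $G$ to a smooth positive function on $[0,\infty)$, and set
$$
\frac1{M(H)}=\left[\left(\frac{H^2+\epsilon^2}{1+\epsilon^2}\right)^{\alpha/2}G(H^2)\right]^t,\qquad 0<\epsilon\le1,\quad 0\le t\le1. \tag{4}
$$
The standard model is $t=0$, and (3) is recovered at $t=1$ as $\epsilon\to0$.

A *solution* will mean a smooth solution of $B=MD\phi$ with $H\to1$ and degree $N$. We also require that, on some sequence of spheres growing to infinity, $\oint|B|$ stays bounded and the flux of $n\cdot B$ tends to $4\pi N$. Unless stated otherwise, constants depend only on $N$, $\alpha$ and $G$. Balls of radius $\lambda$ are denoted $\mathbb B_\lambda$.

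The Bianchi identity gives $\nabla\cdot(M\nabla H^2)\ge0$, so $H\le1$. Define
$$
U=\int_0^HM(h)\,dh,\qquad \Psi=Un,\qquad m=HM,\qquad \gamma=m/U,
$$
and let $U_1$ be the value of $U$ at $H=1$. The equation becomes
$$
B=n\nabla U+m\,Dn=\Gamma(\Psi)D\Psi,\qquad \Gamma=nn^T+\gamma(1-nn^T). \tag{5}
$$
We have $1/\gamma=\int_0^1M(\lambda H)/M(H)\,d\lambda$. Up to factors bounded above and below, the integrand lies between $1$ and $\lambda^{-\alpha}$. Since $\alpha<1$, both $\gamma$ and $1/\gamma$ are bounded. Moreover $d\gamma/d\ln U=1+HM'/M-\gamma$ is bounded. Hence
$$
C^{-1}\le\Gamma\le C,\qquad |\partial\Gamma/\partial\Psi|\le C/|\Psi|. \tag{6}
$$
The Bianchi identity also gives
$$
\tfrac12\Delta U^2=B\cdot D\Psi\ge C^{-1}|D\Psi|^2,\qquad \Delta U=m|Dn|^2\ \text{ where }H>0. \tag{7}
$$
Since $U$ is continuous and nonnegative, it is subharmonic everywhere.

Integration by parts gives $E=4\pi N$ and $\int B\cdot D\Psi=4\pi NU_1$, so $B$ and $D\Psi$ are bounded in $L^2$. Repeating it with $n\min(H,h)$ and $n\min(U,U(h))$ in place of $\phi$ and $\Psi$, and using $B\cdot Dn\ge0$, we get
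$$
\int_{H<h}\rho\le4\pi Nh,\qquad \int_{H<h}|B|^2\le C\,U(h). \tag{8}
$$

**Lemma 1.** *There is $\nu>0$ such that every ball of a fixed small radius has a gauge in which $A$ and $\Psi$ are bounded in $C^\nu\cap W^{1,2}$. All their derivatives are bounded on $\{H\ge h\}$ for each fixed $h>0$, and everywhere for each fixed $\epsilon$.*

*Proof.* We adapt the regularity arguments of Ref. [12]. By Uhlenbeck's theorem [13] and the $L^2$ bound on $B$, each small ball has a gauge with $\nabla\cdot A=0$ and $\|\nabla A\|_{L^2}+\|A\|_{L^6}\le C$.

Take a subball of radius $\lambda$ on which $S=\sup U>0$. Rescale it to $\mathbb B_1$ and put $V=\Psi/S$. Then $|V|\le1$, $D_i(\Gamma D_iV)=0$, and (6) keeps its form. The rescaled connection has $\|A\|_{L^6}\le C\lambda^{1/2}$, which we take below a small constant $\delta$. Testing with $\zeta^2(V-V_0)$, for a cutoff $\zeta$ and a constant $|V_0|\le1$, gives
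$$
\|\zeta DV\|_{L^2}\le C_\zeta\big(\|V-V_0\|_{L^2}+\|A\|_{L^2}\big). \tag{9}
$$

Suppose first that $\int_{\mathbb B_{1/2}}(1-|V|)>\delta$. The mean value inequality for the superharmonic function $1-|V|$ then gives $|V|\le1-\delta/C$ on $\mathbb B_{1/8}$.

In the opposite case, integrating (7) against a cutoff gives $\int_{\mathbb B_{1/4}}|\nabla V|^2\le C\delta$. For $x\in\mathbb B_{1/8}$ and $s\le1/8$, let $V_s$ be the mean of $V$ on $\mathbb B_s(x)$, and put
$$
e(s)=s^{-3/2}\|V-V_s\|_{L^2(\mathbb B_s(x))}+s^{1/2}\|A\|_{L^6(\mathbb B_s(x))}.
$$
Then $e(1/8)+1-|V_{1/8}|\le C\sqrt\delta$. We claim that, for a fixed small $\vartheta$,
$$
e(\vartheta s)\le\vartheta^{1/4}e(s)\quad\text{if $|V_s|\ge1/2$ and $e(s)$ is small enough.} \tag{10}
$$

If not, take counterexamples rescaled to $s=1$, with $e=e(1)\to0$. By (9), along a subsequence $(V-V_1)/e$ converges to some $v$, weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Also $A/e\rightharpoonup A_*$ in $L^6$ and $V_1\to V_*$. By (6), $\Gamma$ converges boundedly almost everywhere to a constant invertible matrix. The limit equation is therefore $\Delta v=-\partial_i(A_{*i}\times V_*)$, which bounds $v$ in $W^{1,6}(\mathbb B_{1/2})\subset C^{1/2}$ by an absolute constant. Thus $\limsup e(\vartheta)/e\le C\vartheta^{1/2}$, a contradiction for small $\vartheta$.

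For small $\delta$ we can iterate (10), because the means move by at most $C\sqrt\delta$ in total. Campanato's criterion then bounds $V$ in $C^{1/4}(\mathbb B_{1/8})$.

Now apply the two cases on concentric balls of radii $8^{-k}\lambda$. The supremum of $U$ decays geometrically until the second case first occurs, and from that scale on the $C^{1/4}$ bound applies. This bounds $\Psi$ in $C^\nu$ for some $\nu\le1/4$.

Equation (9) now gives $\int_{\mathbb B_s}|B|^2\le Cs^{1+2\nu}$. We use the Biot-Savart formula for $\nabla\cdot A=0$, $\operatorname{curl}A=-B+O(|A|^2)$. The contribution of $B$ is $C^\nu$ by Morrey's estimate. Since $|A|^2\in L^3$, we get $A\in L^q$ for all finite $q$, and then $A\in C^\nu$.

Finally, $\Gamma$ is a uniformly smooth function of $\Psi$ on $\{H\ge h\}$, and everywhere for fixed $\epsilon$. Interior $L^q$ and Schauder estimates for $D_i(\Gamma D_i\Psi)=0$ and for the equations of $A$ give the remaining bounds. ∎

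Define the *core* $\Sigma=\{H\le1-\eta\}$, where $\eta\le1/4$ is a small constant fixed below, and let $\ell(x)=\operatorname{dist}(x,\Sigma)$. The Sobolev inequality bounds $U_1-U$ in $L^6$. With Lemma 1, it follows that $\Sigma$ is covered by a bounded number $J$ of unit balls centered in $\Sigma$. The next lemma extends properties of the standard model [3].

**Lemma 2.** *(a) Where $\ell\ge1$, one has $|Dn|\le1/4$ and $|D^kn|\le C_ke^{-\ell/2}$ for $k\ge1$.*

*(b) The measure $\sigma=\Delta U\ge0$ has mass $4\pi N$ and density at most $Ce^{-\ell}$ where $\ell\geq1$, and*
$$
U_1-U(x)=\int\frac{d\sigma(y)}{4\pi|x-y|}. \tag{11}
$$

*(c) There is $R\ge1$ such that $\sigma(\mathbb B_R(y))>4\pi N/(N+1)$ for all $y\in\Sigma$. If $\Sigma$ contains $y_1,\dots,y_N$ at mutual distances at least $8R$, then it lies within $2R$ of these points, and $n$ has degree one on each $\partial\mathbb B_{4R}(y_j)$.*

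*Proof.* (a) On balls of radius $1/4$ centered in $\{\ell\ge1/2\}$, Eq. (7) gives $\int|D\Psi|^2\le C\eta$. By Lemma 1 and interpolation, $B$, $D\Psi$ and their derivatives are uniformly $o(1)$ on $\{\ell\ge1/2\}$ as $\eta\to0$.

Put $W=Dn$, and use the connection projected on the plane orthogonal to $n$. The identity $[D_i,D_j]n=F_{ij}\times n$ and the transverse part of the Bianchi identity give
$$
\operatorname{curl}W=m\,n\times W,\qquad m\operatorname{div}W=-\nabla(U+m)\cdot W.
$$
Taking another curl, we find $\nabla^2W=m^2W+o(1)(|W|+|\nabla W|)$, with $m=1+o(1)$. Fix $\eta$ so that $|W|\le1/4$ and $\Delta|W|^2\ge|W|^2$ on $\{\ell\ge1/2\}$. Since $\Delta e^{-r}\le e^{-r}$, the maximum principle bounds $|W|^2$ by $C\sum e^{-|x-y|}$, summed over the $J$ centers. Interior estimates control the derivatives.

(b) This follows from (7), part (a) and the Riesz representation. The mass is the flux of $\nabla U=n\cdot B$ at infinity.

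(c) Call a sphere of radius $\lambda$ *clear* if $\ell\ge\lambda/2$ on it. For any center and any $\lambda_0\ge5$, one of the radii $4^k\lambda_0$, $0\le k\le J$, is clear. The flux of $n\cdot B$ through a sphere differs from $4\pi\deg n$ by at most $\oint|W|^2$. So, for a clear sphere,
$$
\sigma(\mathbb B_\lambda)=4\pi\deg n+O(\lambda^2e^{-\lambda/2}). \tag{12}
$$
Let the center be $y\in\Sigma$. By Lemma 1, $U_1-U\ge C^{-1}$ on a ball of fixed radius about $y$. Averaging (11) over this ball gives $C^{-1}\le C\sigma(\mathbb B_\lambda)+N/\lambda$. For large $\lambda_0$, Eq. (12) therefore forces $\deg n\ge1$ on every clear sphere about $y$ with $\lambda\ge\lambda_0$. This proves the first claim, with $R=4^J\lambda_0$.

Hence $\Sigma$ cannot contain $N+1$ points more than $2R$ apart. In the situation of the second claim, the spheres $\partial\mathbb B_{4R}(y_j)$ are then clear, and their positive degrees add up to $N$. ∎

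### B. The space of configurations

In spherical coordinates, let $\bar n=(\sin\Theta\cos N\varphi,\sin\Theta\sin N\varphi,\cos\Theta)$. Here $\Theta(\theta)$ is smooth, and equals $0$ near $\theta=0$ and $\pi$ near $\theta=\pi$. For $r\ge2N$, let $\bar c=(\bar A,\bar\phi)$ be the Dirac monopole
$$
\bar A=-\bar n\times d\bar n+N(\cos\theta-\cos\Theta)\,\bar n\,d\varphi,\qquad\bar\phi=(1-N/r)\bar n,
$$
and extend it inwards with a radial cutoff.

We split fields into parts $L$ and $T$, along and orthogonal to $\bar n$, and weight them differently, as in Ref. [14]. For $l=0,1,2$, let $X_l$ have the norm
$$
\|\xi\|_l^2=\|\xi\|^2_{W^{3-l,2}(\mathbb B_{3N})}+\sum_{j=0}^{3-l}\int_{r>2N}\Big(r^{2(j+l-1)}|\nabla^j\xi_L|^2+e^{r/5}|\bar D^j\xi_T|^2\Big).
$$
The configurations form $\mathcal C=\bar c+X_1$, and the gauge group is $\mathcal G=\{g:g-1\in X_0\}$. For an $SU(2)$ matrix, $L$ means the part that commutes with $\bar n$. Elements of $X_1$ are continuous and $O(r^{-3/2})$.

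The map $\mathcal F_t(c)=B-MD\phi$ is smooth from $[0,1]\times\mathcal C$ to $X_2$. This follows from Sobolev multiplication, since every cross product contains a transverse factor and $(1-M)\bar D\bar\phi=O(r^{-3})$. Its zeros are smooth in Coulomb gauges, and they satisfy the flux conditions because $r(B-\bar B)\in L^2$.

Suppose $g\cdot c=c'$ with $c,c'\in\mathcal C$. In matrix notation,
$$
g\phi=\phi'g,\qquad \bar Dg=g(A-\bar A)-(A'-\bar A)g.
$$
These relations control $g_T$ and the derivatives of $g$. With Hardy's inequality, they show that $g$ is an element of $\mathcal G$ times a *phase rotation*, which rotates by a constant angle about $\bar n$ at large $r$. They also show that $\mathcal G$ acts freely and properly.

The operator $\mathcal L_c=-D^2-(\phi\times)^2$ is an isomorphism $X_0\to X_2$. At $\bar c$ this follows from the Lax-Milgram lemma and Hardy's inequality, with scaled interior estimates for the $L$ part and the mass term for the $T$ part. At any other $c$ it is a compact perturbation, and it is injective by integration by parts. The usual slice construction [15] thus makes $\mathcal B=\mathcal C/\mathcal G$ a Hilbert manifold. We denote by $\mathcal M_t\subset\mathcal B$ the zero set of $\mathcal F_t$.

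**Lemma 3.** *Take a sequence of solutions, with any values of $\epsilon$ and $t$, whose cores lie in a fixed ball. After gauge transformations, a subsequence satisfies*
$$
|\nabla^j(c-\bar c)_L|\le C_jr^{-2-j},\qquad|\bar D^j(c-\bar c)_T|\le C_je^{-r/2} \tag{13}
$$
*outside a larger ball, and has $A$ and $\Psi$ locally bounded in $C^\nu\cap W^{1,2}$. For fixed $\epsilon$, the solutions with cores in a fixed ball form a relatively compact subset of $[0,1]\times\mathcal B$.*

*Proof.* Outside the ball, $n$ has degree $N$, so we may choose a gauge with $n=\bar n$. Then $A-\bar A=u\bar n+\bar n\times W$ for a real one-form $u$, and
$$
-\operatorname{curl}u=\nabla(U+N/r)+O(|W|^2).
$$
By Lemma 2 the right side is $O(r^{-3})$ and $H-1+N/r=O(r^{-2})$, with the corresponding bounds on derivatives. Radial integration from infinity gives a potential for $\operatorname{curl}u$ of size $O(r^{-2})$. It differs from $u$ by a gradient, which a rotation about $\bar n$ removes. This proves (13).

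Cover the remaining ball by the gauges of Lemma 1. Their transition functions are bounded in $C^{1,\nu}\cap W^{2,2}$, so along a subsequence they can be patched [13]. The exterior gauge extends inwards because $\pi_2(SU(2))=0$.

For fixed $\epsilon$ all derivatives are locally bounded, and (13) makes the tails uniformly small in $X_1$. A subsequence therefore converges in $\mathcal C$. The phase rotations form a circle, so the last claim follows. ∎

Together with the gauge condition, the linearization at $c$ is
$$
\mathcal D(u,\psi)=\big(d\mathcal F_t(u,\psi),\ D_iu_i+\phi\times\psi\big).
$$
It is elliptic. On fields supported far away, it is a small perturbation of its value at $t=0$, $c=\bar c$, which decouples.

- The $L$ part is $(-\operatorname{curl}u-\nabla\psi,\operatorname{div}u)$. It is bounded below in our norms, by $\|\nabla\Delta^{-1}f\|_{L^2}\le2\|rf\|_{L^2}$ and scaled interior estimates.
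- On the $T$ part, $\mathcal D^*\mathcal D=-\bar D^2+1+O(1/r)$. The weight changes $\mathcal D$ by a term of norm $1/10$, so this part is also bounded below.

Hence $\mathcal D:X_1\to X_2$ has closed range and finite dimensional kernel, and its index is constant on the connected set $[0,1]\times\mathcal C$.

Standard finite energy monopoles satisfy our conditions at infinity [3], so Lemma 3 places them in $\mathcal C$. At such a monopole, $\mathcal D\mathcal D^*=\mathcal L_c$ on each component and the $L^2$ kernel has dimension $4N$ [5]. The first fact shows that $\mathcal D$ is onto, and the weighted estimates above put the $L^2$ kernel in $X_1$. So the index is always $4N$, and $\mathcal M_0$ is the usual moduli space, including the overall phase, cut out transversally.

### C. Scattering data and continuation

Write points of space as $(w,z)\in\mathbb C\times\mathbb R$. On each vertical line consider Hitchin's equation [16],
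$$
\partial_zs=\tfrac12(iA_3-\phi)\cdot\tau\,s,
$$
where $\tau$ are the Pauli matrices. Let $c$ be continuous, with $c-\bar c=O(r^{-3/2})$. By Levinson's theorem there are unique solutions $s^\pm\sim|z|^{N/2}e^{-|z|/2}(1,0)^T$ as $z\to\pm\infty$. Set
$$
b_c(w)=\det(s^-,s^+),\qquad a_c(w)=\frac{\langle s^+,s^-\rangle}{|s^+|^2}\bigg|_{z=0}.
$$
These functions are continuous on $\mathcal B\times\mathbb C$. Where $b_c=0$, we have $s^-=a_cs^+$ with $a_c\neq0$.

For the standard model we use the theorem of Donaldson and Hurtubise [6,17]. For $c\in\mathcal M_0$, the function $b_c$ is a nonzero multiple of a monic polynomial $q$ of degree $N$. The scattering data determine a coprime polynomial $p$ of lower degree, equal to $a_c$ at the roots of $q$. The map $c\mapsto p/q$ is a bijection onto all such rational maps.

In particular, where the roots $\beta_j$ are simple, they and the values $\mu_j=a_c(\beta_j)\in\mathbb C^*$ are continuous local coordinates on $\mathcal M_0$, by invariance of domain.

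For $t\ne0$ we have no holomorphic structure, but the data still locate the core. For the standard model, a sharper version of this fact is due to Bielawski [18].

**Lemma 4.** *Let $c$ be a solution with $b_c(w)=0$. Then the line over $w$ meets $\{\ell<1\}$. Suppose that this intersection lies within $R'$ of one of its points $(w,z_0)$, and that $\Sigma\subset\mathbb B_Y$ with $Y\ge2$. Then*
$$
\big|\ln|a_c(w)|-z_0\big|\le C(R')\ln Y. \tag{14}
$$

*Proof.* Let $s=s^-$ and $Q=\langle s,n\cdot\tau\,s\rangle$. Where $\ell\ge1$,
$$
Q'=-H|s|^2+\langle s,W_3\cdot\tau\,s\rangle<0.
$$
Since $Q\to0$ at both ends, this cannot hold on the whole line.

It also shows that $\kappa=Q/|s|^2$ lies in $[0,1]$ for $z>z_0+R'$, and in $[-1,0]$ for $z<z_0-R'$. On these rays,
$$
\kappa'=-H(1-\kappa^2)+O(|W|),\qquad(\ln|s|^2)'=-H\kappa.
$$
Lemma 2 bounds $\int|W|\,dz$, and hence $\int H(1-|\kappa|)\,dz$. Between the rays, $|(\ln|s|^2)'|\le1$. Since $|a_c|=\lim|s(T)|/|s(-T)|$, we obtain
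$$
2\ln|a_c|=2z_0+\lim_{T\to\infty}\left(\int_{z_0}^T-\int_{-T}^{z_0}\right)(1-H)\,dz+O(1).
$$
By (11), $1-H\le C/(1+\ell)$, so the range $|z|\le4Y$ contributes $O(\ln Y)$. Beyond it, $1-H=N/|z|+O(Y/z^2)$, and the leading terms cancel. ∎

The last tool is a form of the mod 2 degree for Fredholm maps [19].

**Lemma 5.** *Fix $\epsilon$. Let $\mathcal O\subset\mathcal B\times\mathbb R^k$ be open and $f:\mathcal O\to\mathbb R^{4N+k}$ continuous. Suppose that the set $\mathcal Z\subset[0,1]\times\mathcal O$ on which $\mathcal F_t=0$ and $f=0$ is compact. If $f$ has odd degree at $0$ on $\mathcal O\cap(\mathcal M_0\times\mathbb R^k)$, then $\mathcal Z$ contains a point with $t=1$.*

*Proof.* Regard $\mathcal F_t$ as a section of a Hilbert bundle over $\mathcal B$. By compactness, finitely many smooth sections $\omega_1,\dots,\omega_I$ span the cokernel of $d\mathcal F_t$ at every point of $\mathcal Z$. Near $\mathcal Z\times\{v=0\}$, the equation $\mathcal F_t=\sum v_i\omega_i$ then defines a manifold of dimension $4N+k+I+1$, with boundary at $t=0,1$.

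On this manifold the map $(v,f)$ has the compact zero set $\mathcal Z$, so its mod 2 degrees at the two ends agree. At $t=0$, $d\mathcal F_0$ is onto, so $v$ is a submersion along $v=0$ and the degree equals that of $f$. ∎

## III. New solutions

We first construct solutions at $t=1$ for fixed $\epsilon$, with constants independent of $\epsilon$. For $\alpha=0$, Eq. (4) does not involve $\epsilon$, and these are already the required monopoles.

### A. Separated Monopoles

We begin by prescribing the scattering data. Take $w_1,\dots,w_N\in\mathbb C$ at mutual distances at least $8R+2$, and any $a_1,\dots,a_N\in\mathbb C^*$. Let
$$
f(c)=\big(b_c(w_j),\ a_c(w_j)-a_j\big)_{j=1}^N\in\mathbb C^{2N}. \tag{15}
$$
If a solution has $f=0$, Lemma 4 gives a point $y_j\in\Sigma$ within unit distance of each line. By Lemma 2(c), the whole core lies within $2R$ of these points. Equation (14) bounds their largest height by a constant plus a multiple of its own logarithm. So $\Sigma$ lies in an open ball $\mathbb B_Y$ that depends only on the data, and Lemma 3 gives compactness.

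At $t=0$, $f$ has exactly one zero. Near it, $b_c(w_j)$ is $w_j-\beta_j$ times a nonvanishing function, and $a_c(w_j)=\mu_j$ when $\beta_j=w_j$. A linear homotopy replaces $a_c(w_j)$ by $\mu_j$ without changing the zero set, so the degree is odd. By Lemma 5, the data $(w_j,a_j)$ are realized at $t=1$.

We now prescribe the zeros $x_j$ of the Higgs field, together with arbitrary phases $\theta_j$. The directions whose angle with a given line has sine below $1/N$ fill at most a fraction $1/N^2$ of the sphere. We can therefore choose the $z$ axis so that the projections of the $x_j$ are at least $d/N$ apart. Let $\mathbb D_j$ be the open disc of radius $4R$ about the $j$th projection.

Let $\tilde\phi_c(x)\in\mathbb R^3$ be the parallel transport of $\phi(x)$ vertically to $z=+\infty$. It is continuous on $\mathcal B$. We treat the $w_j$ as unknowns, and consider
$$
\Big(b_c(w_j),\ \operatorname{Im}\big(e^{-i\theta_j}a_c(w_j)\big),\ \tilde\phi_c(x_j)\Big)_{j=1}^N\in\mathbb R^{6N} \tag{16}
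$$
on the open set where $w_j\in\mathbb D_j$ and $\operatorname{Re}(e^{-i\theta_j}a_c(w_j))>0$.

If (16) vanishes at a solution, then $x_j\in\Sigma$. For large $d$, the core lies within $2R$ of these points, and $w_j$ lies within $2R+1$ of the center of $\mathbb D_j$. Since $a_c\ne0$ wherever $b_c=0$, the zeros cannot approach the boundary of the open set. They form a compact set by Lemma 3.

It remains to compute the degree at $t=0$. As before, the first $3N$ equations can be deformed to $w_j=\beta_j$ and $\arg\mu_j=\theta_j$. So we need the degree of $(\tilde\phi_c(x_j))_j$ on the family of standard monopoles with coordinates
$$
\xi_j=(\beta_j,\ln|\mu_j|)\in\mathbb D_j\times\mathbb R.
$$
Each member of this family has $N$ core pieces of degree one. Along any sequence with $d\to\infty$, Lemmas 1 and 2 show that the fields near each piece subconverge smoothly to a standard monopole of unit charge. This is the Prasad-Sommerfield solution, which has a single nondegenerate zero. Hence, for $d$ large, each piece contains exactly one zero $Z_j$, which is nondegenerate and depends continuously on $\xi$.

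The horizontal part of $Z_j-\xi_j$ is at most $2R+1$. By (14), its vertical part grows at most logarithmically in $|\xi|$. The linear homotopy from $(Z_j-x_j)_j$ to $(\xi_j-x_j)_j$ thus has a compact zero set, and both maps have degree one.

Finally, $\tilde\phi_c(x_j)$ vanishes exactly when $Z_j=x_j$. Near such points it equals $T_j(x_j-Z_j)$, where $T_j$ is the parallel transported mean of $D\phi$ on the segment from $Z_j$ to $x_j$. This matrix is continuous and invertible, so (16) has odd degree. Lemma 5 gives a solution at $t=1$ with the properties in part (i), with $L=4R$.

### B. Axially Symmetric Monopoles

Rotate space by an angle $\chi$ about the $z$ axis, and isospace by $N\chi$ about its third axis. This preserves $\bar c$ and acts on $\mathcal B$, with
$$
a(w)\to a(e^{-i\chi}w),\qquad b(w)\to e^{iN\chi}b(e^{-i\chi}w).
$$
The action is linear in the slice at a fixed point, so the fixed set $\mathcal B'$ is a submanifold. On it $b_c(0)=0$. Its standard monopoles are those with rational maps $a/w^N$, where $a=a_c(0)\in\mathbb C^*$.

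We claim that the core of a solution in $\mathcal B'$ has bounded diameter. The core is invariant under rotations and contains no $N+1$ points more than $2R$ apart, so it stays at bounded distance from the axis. For each $y\in\Sigma$ there is then a clear sphere of bounded radius, centered on the axis, that encloses $\mathbb B_R(y)$. By Lemma 2(c) and (12), its degree is positive.

The rotations lift to a circle action that preserves $c$. This action has weight $N$ on the isospace over every point of the axis, by continuity from infinity. The plane bundle orthogonal to $n$ therefore has weights $\pm N$ at the two poles of the sphere. Its Euler number $2\deg n$ is the difference of these weights, so $\deg n=N$. Each such sphere thus encloses more than half of the mass of $\sigma$. No two of these balls are disjoint, which proves the claim.

Lemmas 3 and 4 now show that $c\mapsto a_c(0)\in\mathbb C^*$ is proper on the symmetric solutions with $t\in[0,1]$. At $t=0$ it is a bijection, and hence a homeomorphism.

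Restrict $\mathcal F_t$ to invariant fields, over the component of $\mathcal B'$ that contains these standard monopoles. Its linearization is Fredholm with constant index, and it is onto at the standard monopoles by averaging. The index is therefore two. The proof of Lemma 5 applies to $a_c(0)-1$. It gives an axially symmetric solution at $t=1$, whose core lies in a ball independent of $\epsilon$.

### C. Power Law Permeabilities

We now let $\epsilon\to0$, which is the step needed for the hollow models. In each construction above, the cores stay in a fixed ball. By Lemma 3, along a subsequence $A$ and $\Psi$ converge uniformly and weakly in $W^{1,2}_{\rm loc}$, and (13) holds.

Since $\alpha<1$, the functions $U(H)$ converge uniformly to the strictly increasing function $\int_0^Hdh/P(h)$. Hence $\phi$ also converges uniformly. Where the limit is nonzero, the convergence is smooth in local gauges by Lemma 1, and (2) holds.

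The second inequality in (8) shows that $B=0$ almost everywhere on $\{\phi=0\}$. The first shows that no energy is lost there, and (13) that none is lost at infinity. The limit is therefore a BPS monopole of energy $4\pi N$. Prescribed zeros, degrees and axial symmetry are preserved, which proves parts (i) and (iii).

For part (ii), consider continuous configurations with $c-\bar c=O(r^{-3/2})$, modulo $C^1$ gauge transformations that tend to $1$ at infinity. We give this space the metric
$$
\operatorname{dist}(c,c')=\inf_g\sup_x\,(1+r)^{3/2}|g\cdot c-c'|.
$$
The space $\mathcal B$ maps continuously into it, and the map $f$ of (15) is continuous on it.

Fix the data in (15) and the corresponding radius $Y$. Let $\mathcal O$ be the open set defined by $H>1-\eta$ for $r\ge Y$. Let $\mathcal S$ be the closure of the set of all solutions in $\mathcal O$, for all $\epsilon$ and $t$. It is compact by Lemma 3 and the argument just given.

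The Hölder bound and parts (a) and (b) of Lemma 2 pass to limits. So Lemma 2(c) and Lemma 4, which were deduced from them, hold throughout $\mathcal S$. Thus $f\neq0$ on the compact set $\mathcal S\setminus\mathcal O$, and $|f|>\delta_0$ there for some $\delta_0>0$.

Let $\mathcal S_*\subset\mathcal S$ be the compact set of limits with $t=1$ and $\epsilon\to0$. It consists of BPS monopoles. Take any continuous $v:\mathcal S_*\to\mathbb R^{4N}$ with $|v|\le\delta_0$, and extend it to the whole metric space with the same bound.

On solutions, the linear homotopy from $f$ to $f-v$ has no zeros at the boundary of $\mathcal O$. By Lemma 5, the equation $f=v$ is solved in $\mathcal O$ at $t=1$ for every $\epsilon$, and hence also in $\mathcal S_*$.

So every small continuous perturbation of $f:\mathcal S_*\to\mathbb R^{4N}$ has a zero. This is impossible on a compact metric space of covering dimension less than $4N$ [20]. The proof of the Theorem is complete.

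### D. The Limit $\alpha=9/8$

Some restriction on $\alpha$ is necessary even without symmetry. In the following statement, the condition on $A$ corresponds to the boundary condition $K(0)=1$ of Ref. [8].

**Proposition.** *Let $P=H^\alpha$ with $\alpha>1$. Suppose that smooth fields with $\phi\ne0$ solve (2) in a punctured ball about the origin. If $r|A|\to0$ as $r\to0$ and $n$ has degree $k\neq0$, then*
$$
\alpha\le1+\frac1{8|k|}.
$$

*Proof.* The function $m=H^{1-\alpha}$ is positive, and the Bianchi identity gives $-\Delta m=(\alpha-1)|Dn|^2m$. Multiplying by $\zeta^2/m$, with $\zeta$ compactly supported in the punctured ball, yields
$$
(\alpha-1)\int|Dn|^2\zeta^2\le\int|\nabla\zeta|^2.
$$
On each sphere $\oint|\nabla n|^2\ge8\pi|k|$, so $\oint|Dn|^2\ge8\pi|k|-o(1)$ as $r\to0$. For radial $\zeta$ supported near the origin, this gives
$$
(\alpha-1)\big(2|k|-o(1)\big)\int\zeta^2dr\le\int r^2\zeta'^2dr.
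$$
The infimum of $\int r^2\zeta'^2dr/\int\zeta^2dr$ is the Hardy constant $1/4$ on every interval $(0,r_*)$. Hence $2|k|(\alpha-1)\le1/4$. ∎

For $\alpha>9/8$ there is thus no solution of nonzero charge with finitely many zeros, if the gauge field behaves in this way at each of them. The radial solutions [8,10] show that the bound is sharp for $k=1$.

## IV. Conclusions

We have shown that the generalized model supports static multimonopoles of every charge, with energy exactly $4\pi N$. The permeability need not be close to the standard one. It may be any smooth positive function of $\phi$, and it may also diverge or vanish at $\phi=0$ as $|\phi|^\alpha$ with $\alpha<1$. In particular, the hollow monopole model $P=|\phi|^{-2}$ has solutions with $N$ monopoles at arbitrary well separated positions, axially symmetric solutions, and at least $4N$ moduli.

Some questions remain open. The degree argument does not give uniqueness, nor an upper bound on the dimension. For $\alpha\ne0$ we have not determined the shape of the zero set of $\phi$ inside each core, nor whether the energy density tends to zero there, as it does for the radial hollow monopole. The range $1\le\alpha\le9/8$, which contains the small monopole, is not covered by the existence theorem, because $\int_0dH/P$ diverges there.
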